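\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[boxed,ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theorem*}{Theorem}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\erk}{\widetilde{\mathsf{rk}}}
\newcommand{\ind}{\mathbf{1}}

\title{Secretary Ranking by Time Reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the secretary ranking problem, $n$ comparable elements arrive in random order,
and each must be placed at once, and for good, in one of $n$ ordered positions.
Assadi, Balkanski and Paes Leme proved that the optimal expected number of
inversions is $\Theta(n^{3/2})$.

\medskip

We give a short, self-contained proof of both halves of this theorem. For the
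upper bound, we place each element at the same quantile among the free positions
as it has among the elements seen so far. Read backwards in time, the output of
this rule is distributed exactly like its input, and so the analysis reduces to
one variance computation. For the lower bound, we observe that choosing a
position amounts to guessing how many later elements will be smaller. One
fourth-moment computation shows that no guess is accurate.
\end{abstract}

\section{Introduction}

The secretary problem asks what can be achieved by irrevocable decisions that
rest only on comparisons with the past. Its classical form, in which the goal is
to stop at the best of $n$ randomly ordered candidates, was solved by
Lindley~\cite{Lindley} and Dynkin~\cite{Dynkin}. Ferguson~\cite{Ferguson} recounts
its history.

\paragraph{Ranking Secretaries.}
Assadi, Balkanski and Paes Leme~\cite{ABP} introduced a version in which every
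candidate is hired. The jobs are ordered, each candidate must be given a vacant
job on arrival, and the algorithm pays for each pair of candidates whose jobs are
in the wrong order. Their main theorem determines the optimal cost, up to a
constant factor, in the \emph{dense} case of $n$ candidates and $n$ jobs. That
theorem is the subject of this paper. We do not revisit their further results for
more than $n$ jobs.

\subsection{Our Results and Techniques}

We prove the main theorem of~\cite{ABP} in the following explicit form.

\begin{theorem*}
For every $n\ge 2$, there is an algorithm for secretary ranking with $n$ elements
and $n$ positions that makes at most $3n^{3/2}$ inversions in expectation. Every
algorithm, randomized or not, makes at least $\frac1{16}(n-1)^{3/2}$ inversions in
expectation.
\end{theorem*}

Both bounds come from one observation. Every position is eventually filled, so
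\emph{the number of free positions below an element is the number of later
elements that will be placed below it}.

\paragraph{Upper bound.}
An algorithm errs early because it has seen few elements, and it errs late
because few positions remain. In~\cite{ABP} these two errors have separate
analyses. The first uses a Chernoff bound for sampling without replacement. The
second bounds the lengths of occupied runs, as in linear probing, and treats the
last $\sqrt n$ steps apart. For our algorithm the two errors are mirror images:
the second error at step $t$ has exactly the distribution of the first error at
step $n+1-t$. Only the first has to be estimated, and its second moment suffices.

\paragraph{Lower bound.}
The argument in~\cite{ABP} bounds the point probabilities of a hypergeometric
distribution, by locating its mode and applying Stirling's formula. It transfers
this bound to the true rank by Bayes' rule, and then converts displacements into
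inversions. We count inversions directly. By the observation above, a placement
is a guess of the number of smaller elements still to come, and each unit of
error is an inversion. One guess cannot be accurate for two independent futures,
because their counts differ by a sum of random signs.

\subsection{Related Work}

To our knowledge, the only earlier proof of the theorem is that of~\cite{ABP}. We
keep its randomized estimation step and its division of the cost into estimation
and assignment. We replace its assignment rule, which picks the free position
nearest to the estimate.

The rule we use instead comes from online metric matching. It is essentially the
\textsc{Fair-Bias} algorithm of Gupta, Guruganesh, Peng and Wajc~\cite{GGPW} on a
line. That algorithm keeps the set of free servers uniformly random, and its
authors analyze it on lines and trees by variance bounds. Harada~\cite{Harada}
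handles requests from an unknown distribution by converting them into uniform
ones through their empirical distribution and then running \textsc{Fair-Bias}. He
also compares the total costs of the two stages, using transport inequalities. On
a line, with order-preserving transport plans, his algorithm is ours up to
rounding. We therefore claim no novelty for the design of the algorithm. Our
contributions are the exact symmetry in Lemma~\ref{lem:assignment}, which makes
any matching analysis unnecessary, and the direct proof of the lower bound.

The remaining ingredients are standard. The encoding of a permutation by relative
ranks is the inversion table, or Lehmer code~\cite{Lehmer}. Randomizing these
ranks to get independent uniform variables is used in~\cite{ABP} and in
sequential statistics (see~\cite{HL}). Wang and Pananjady~\cite{WP} use a relation
between inversion tables and Kendall's tau to prove a lower bound for a different
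sequential ranking problem. Bounding a first absolute moment from below by the
second and fourth moments is the classical fourth moment method
(see~\cite{Berger}).

\smallskip
\noindent\textbf{Organization.}
Section~\ref{sec:setup} fixes notation. Section~\ref{sec:dense} gives the
algorithm, its analysis and the lower bound. Appendix~\ref{app:dg} contains a
short proof of the one inequality that we quote.

\section{Problem Setup}\label{sec:setup}

Let $n\ge2$. Elements $a_1,\dots,a_n$ arrive in this order, and $\rk(t)\in[n]$
denotes the true rank of $a_t$. The permutation $\rk$ is uniformly random. At step
$t$ the algorithm chooses a free position $\pi(t)\in[n]$, using only the
comparisons among $a_1,\dots,a_t$ and its own coins, which are independent of the
input.

Let $\ell_t$ be the number of positions below $\pi(t)$ that are free at step $t$.
The positions left free after step $t$ are exactly $\pi(t+1),\dots,\pi(n)$. Hence,
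for every algorithm,
\begin{equation}\label{eq:free}
  \ell_t=\bigl|\{s>t:\ \pi(s)<\pi(t)\}\bigr|.
\end{equation}

\paragraph{Measures of sortedness.}
An \emph{inversion} is a pair $\{s,t\}$ that $\rk$ and $\pi$ order differently.
The cost of the algorithm is the number $K$ of inversions (Kendall's tau). For the
upper bound we compare $K$ with the total displacement (Spearman's footrule),
using an inequality of Diaconis and Graham~\cite{DG}:
\begin{equation}\label{eq:dg}
  K\le\sum_{t=1}^n|\rk(t)-\pi(t)|.
\end{equation}

\paragraph{Encoding permutations.}
The \emph{relative ranks} of a permutation $\sigma$ of $[n]$ are
\[
  r_t(\sigma):=\bigl|\{s<t:\ \sigma(s)<\sigma(t)\}\bigr|\in\{0,\dots,t-1\}.
\]
Every sequence with entries in these ranges comes from exactly one permutation,
since $r_t$ says where to insert the $t$-th element among the earlier ones. We say
that a point $x\in[0,1)^n$ \emph{encodes} $\sigma$ if
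\[
  \lfloor t\,x_t\rfloor=r_t(\sigma)\qquad\text{for all } t\in[n].
\]
Thus each point encodes exactly one permutation, and the cube $[0,1)^n$ is
partitioned into $n!$ boxes of equal volume, one for each permutation.

\section{Dense Secretary Ranking}\label{sec:dense}

We begin with the upper bound.

\begin{theorem}\label{thm:upper}
Algorithm~\ref{alg} satisfies $\Ex[K]\le 3n^{3/2}$.
\end{theorem}

\subsection{Description of the Algorithm}

The algorithm computes a randomized quantile $x_t$ of $a_t$ among the $t$ elements
seen so far. It then takes the same quantile of the $n+1-t$ free positions.

\medskip
\begin{algorithm}[H]
\caption{Quantile Ranking}\label{alg}
\For{$t=1,\dots,n$}{
  \textbf{Estimation step:} Count the number $r_t(\rk)$ of earlier elements
  smaller than $a_t$. Draw a fresh uniform $\xi_t\in[0,1)$ and set
  $x_t:=(r_t(\rk)+\xi_t)/t$.

  \textbf{Assignment step:} Place $a_t$ in the free position that has exactly
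  $\ell_t=\lfloor(n+1-t)\,x_t\rfloor$ free positions below it.
}
\end{algorithm}
\medskip

Since $0\le x_t<1$, the required position exists. Each step takes $O(\log n)$
operations if the past elements and the free positions are kept in balanced search
trees with subtree sizes.

\subsection{The Analysis}

Call $\erk(t):=1+(n-1)x_t$ the \emph{estimated rank} of $a_t$. The first lemma
compares it with the true rank, and the second compares it with the assigned
position.

\begin{lemma}[Estimation Cost]\label{lem:estimation}
For every $t\in[n]$, we have $\Ex\,|\rk(t)-\erk(t)|\le n/\sqrt{3t}$.
\end{lemma}

\begin{lemma}[Assignment Cost]\label{lem:assignment}
If $t+k=n+1$, then $\pi(t)-\erk(t)$ has the same distribution as
$\rk(k)-\erk(k)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By~\eqref{eq:dg}, the triangle inequality and the two lemmas,
\[
  \Ex[K]\le\sum_{t=1}^n\Ex\,|\rk(t)-\erk(t)|+\sum_{t=1}^n\Ex\,|\pi(t)-\erk(t)|
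  \le 2\sum_{t=1}^n\frac{n}{\sqrt{3t}}\le\frac{4}{\sqrt3}\,n^{3/2}\le 3n^{3/2}.
  \qedhere
\]
\end{proof}

\subsubsection{Estimation Cost: Proof of Lemma~\ref{lem:estimation}}

Condition on $\rk(t)$ and put $p:=(\rk(t)-1)/(n-1)$, so that
$\erk(t)-\rk(t)=(n-1)(x_t-p)$. With $Y_s:=\ind[\rk(s)<\rk(t)]$, we have
\[
  t\,(x_t-p)=(\xi_t-p)+\sum_{s<t}(Y_s-p).
\]
Square this and take expectations. Each $Y_s$ has mean $p$ and is independent of
$\xi_t$. Any two of the $Y_s$ have covariance at most $0$, because they are draws
without replacement from the other $n-1$ elements. So no cross term is positive.
The square terms are $\Ex(Y_s-p)^2=p(1-p)\le\frac14$ and
$\Ex(\xi_t-p)^2=\frac13-p(1-p)\le\frac13$. Hence $t^2\,\Ex(x_t-p)^2\le t/3$, and
Cauchy--Schwarz gives $\Ex|x_t-p|\le1/\sqrt{3t}$. \qed

\subsubsection{Assignment Cost: Proof of Lemma~\ref{lem:assignment}}

The permutation $\rk$ is uniform, and the estimation step picks $x$ uniformly from
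the box of points that encode $\rk$. Since the boxes have equal volume, $x$ is
uniform on $[0,1)^n$.

Now reverse time: for $t+k=n+1$, put $x'_k:=x_t$ and $\pi'(k):=\pi(t)$. The point
$x'$ is also uniform on $[0,1)^n$. By~\eqref{eq:free} and the assignment step,
\[
  r_k(\pi')=\bigl|\{s>t:\ \pi(s)<\pi(t)\}\bigr|=\ell_t=\lfloor k\,x'_k\rfloor ,
\]
so $x'$ encodes $\pi'$. Thus each of the pairs $(x,\rk)$ and $(x',\pi')$ consists
of a uniform point and the permutation it encodes, and the two pairs have the same
distribution. In particular $(x_t,\pi(t))=(x'_k,\pi'(k))$ is distributed as
$(x_k,\rk(k))$, which gives the lemma. \qed

\subsection{A Tight Lower Bound}

\begin{theorem}\label{thm:lower}
Every algorithm, randomized or not, satisfies $\Ex[K]\ge\frac1{16}(n-1)^{3/2}$.
\end{theorem}

The proof uses the following estimate of how much two independent futures differ.

\begin{lemma}\label{lem:futures}
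Let $m\ge1$, and let $U,V_1,\dots,V_m,V'_1,\dots,V'_m$ be independent and uniform
on $[0,1]$. Put $L:=|\{i:V_i<U\}|$ and $L':=|\{i:V'_i<U\}|$. Then
$\Ex|L-L'|\ge\sqrt{m/27}$.
\end{lemma}

\begin{proof}
Write $Z:=L-L'=\sum_i Z_i$, where $Z_i:=\ind[V_i<U]-\ind[V'_i<U]\in\{-1,0,1\}$.
Apart from ties, $Z_i\ne0$ exactly when $U$ is the middle one of $U,V_i,V_i'$, so
$\Ex Z_i^2=\frac13$. Given $U$, the $Z_i$ are independent with mean zero, so any
monomial in which some $Z_i$ has degree one has expectation zero. Hence
$\Ex Z^2=m/3$ and, using $Z_j^2\le1$,
\[
  \Ex Z^4=\sum_i\Ex Z_i^4+3\sum_{i\ne j}\Ex[Z_i^2Z_j^2]\le\frac m3+m(m-1)\le m^2 .
\]
H\"older's inequality gives $\Ex Z^2\le(\Ex|Z|)^{2/3}(\Ex Z^4)^{1/3}$. Therefore
$(\Ex|Z|)^2\ge(m/3)^3/m^2=m/27$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Generate the random order by taking $a_1,\dots,a_n$ independent and uniform on
$[0,1]$. Fix $t<n$, and let $K_t$ be the number of inversions $\{t,s\}$ with
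$s>t$. These indices $s$ form the symmetric difference of the sets
\[
  \{s>t:\ a_s<a_t\}\qquad\text{and}\qquad\{s>t:\ \pi(s)<\pi(t)\}.
\]
Let $L$ be the size of the first set. The second has size $\ell_t$
by~\eqref{eq:free}, so $K_t\ge|L-\ell_t|$.

Let $L'$ be the number of points below $a_t$ among $n-t$ fresh uniform points. The
value $\ell_t$ is determined by $a_1,\dots,a_t$ and the algorithm's coins, so
$(\ell_t,L')$ has the same distribution as $(\ell_t,L)$. By the triangle
inequality and Lemma~\ref{lem:futures},
\[
  2\,\Ex[K_t]\ge\Ex|L-\ell_t|+\Ex|L'-\ell_t|\ge\Ex|L-L'|\ge\sqrt{(n-t)/27}.
\]
Summing over $t$ gives
\[
  \Ex[K]=\sum_{t<n}\Ex[K_t]\ge\frac1{2\sqrt{27}}\sum_{m=1}^{n-1}\sqrt m
  \ge\frac{(n-1)^{3/2}}{9\sqrt3}\ge\frac{(n-1)^{3/2}}{16}. \qedhere
\]
\end{proof}

This proof allows $\ell_t$ to depend on the numbers $a_1,\dots,a_t$ themselves. So
the lower bound holds even for algorithms that see these values and know their
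distribution.

\appendix

\section{Missing Details from Section~\ref{sec:setup}}\label{app:dg}

\begin{proof}[Proof of~\eqref{eq:dg}]
Let $\tau(i)$ be the position of the element of true rank $i$. An inversion is
then a pair $i<j$ with $\tau(i)>\tau(j)$. If $\tau(i)\ge j$, then
$i<j\le\tau(i)$, and each $i$ has at most $\max(\tau(i)-i,0)$ such partners $j$.
Otherwise $\tau(j)<\tau(i)<j$, and each $j$ has at most $\max(j-\tau(j),0)$ such
partners $i$. Adding the two counts gives $K\le\sum_i|\tau(i)-i|$.
\end{proof}

\end{document}
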